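\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.4cm,right=2.4cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage{hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The attractor of the quintic wave equation with quintic damping]{A short proof that the energy-critical wave equation with quintic damping has a smooth finite dimensional attractor}
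\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Lasiecka and Narciso, the wave equation with a quintic source and quintic damping on a bounded three-dimensional domain has a compact global attractor. If the damping is nondegenerate at the origin, the attractor is smooth and finite dimensional, and an exponential attractor exists. We give a short self-contained proof, well-posedness included. Asymptotic compactness holds because the energy lost in a weak limit is nonincreasing in time and has small time averages. Smoothness follows from an $L^{10}$ bound on the velocity. The proof needs no construction of strong solutions, no splitting of trajectories and no lower bound on the derivative of the source.
\end{abstract}
\maketitle

\section{Introduction}

On a smooth bounded domain $\Omega\subset\R^3$ we study the problem
\begin{equation}\label{P}
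\left\{\begin{aligned}
&u_{tt}-\Delta u+g(u_t)+f(u)=h\quad\text{in }\Omega\times\R^+,\\
&u|_{\partial\Omega}=0,\qquad (u,u_t)|_{t=0}=U_0,
\end{aligned}\right.
\end{equation}
in which the damping $g$ is monotone and quintic and the source $f$ is at most quintic. Both exponents are critical for the embedding $H^1_0\subset L^6$, so neither term is a compact perturbation of the linear equation. In return, the damping gives $\int_0^\infty\|u_t\|_{L^6}^6\,dt<\infty$.

Lasiecka and Narciso \cite{LN} use this integral to obtain a global attractor. When $g'(0)>0$ they also obtain its finite dimension, its boundedness in $H^2\times H^1$, and an exponential attractor. They construct strong solutions by higher order estimates and derive weak solutions from them. They then adapt Ball's energy method, prove a quasi-stability inequality, apply the abstract theory of quasi-stable systems, and reach $H^2$ by splitting trajectories near $t=-\infty$.

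The purpose of this paper is to reach the same conclusions by a shorter route, using weak solutions only. It rests on three observations.
\begin{enumerate}
\item For a weakly convergent sequence of solutions, the energy lost in the limit is nonincreasing in time. This does not require the limit to solve \eqref{P}. The loss vanishes if it vanishes initially, which gives existence. Its average over $[0,T]$ is $O(T^{-1/12})$, which gives asymptotic compactness.
\item The operator $-\Delta+f'(u)$ is uniformly coercive, up to a constant, near any compact set. Near the attractor, quasi-stability is therefore a single differential inequality.
\item Quasi-stability also bounds $\iint u_t^4u_{tt}^2$. This is the bound needed to test the differentiated equation with $u_t^5$. The outcome is $g(u_t)\in L^2$, after which $H^2$ regularity is an elliptic estimate at fixed time.
\end{enumerate}

\section{Setting, Assumptions and Main Results}

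\subsection{Function spaces and assumptions}
We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\Omega)$ and $\|\cdot\|=\|\cdot\|_2$. The symbol $(\cdot,\cdot)$ stands for the $L^2$ product and the dualities that extend it. Let $A=-\Delta$ with Dirichlet conditions, and let $\lambda_1$ be its first eigenvalue. The phase space and its extensions are
\[
\cH=H^1_0\times L^2,\quad \|(u,v)\|_\cH^2=\|\nabla u\|^2+\|v\|^2,\qquad
\cH_{-s}=D(A^{(1-s)/2})\times D(A^{-s/2}),\quad 0<s\le1 .
\]
The hypotheses of \cite{LN} are in force throughout.

\begin{Assumption}\label{A}
$h\in L^2$, $g\in C^1(\R)$, $f\in C^2(\R)$, $g(0)=f(0)=0$, and for some $\kappa_0,\kappa_1,L>0$,
\begin{gather}
\kappa_0s^4\le g'(s)\le\kappa_1(1+s^4),\qquad |f''(s)|\le L(1+|s|^3)\qquad(s\in\R),\label{growth}\\
\liminf_{|s|\to\infty}f(s)/s>-\lambda_1.\label{diss}
\end{gather}
\end{Assumption}

Put $F(s)=\int_0^sf$. For some $\nu\in[0,\lambda_1)$ we then have
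\begin{gather}
|f'(s)|\le C(1+s^4),\qquad f(s)s\ge-\nu s^2-C,\qquad F(s)\ge-\tfrac\nu2s^2-C,\label{f}\\
|g(s)|\le C(|s|+|s|^5),\qquad (g(r)-g(s))(r-s)\ge c(r^4+s^4)(r-s)^2\ge c'|r-s|^6.\label{g}
\end{gather}
Consequently the energy
\[
E(U)=\tfrac12\|U\|_\cH^2+\int_\Omega F(u)\,dx-(h,u),\qquad U=(u,v),
\]
is Lipschitz on bounded subsets of $\cH$ and satisfies $E(U)\ge c\|U\|_\cH^2-C$.

\begin{definition}
Let $Q=\Omega\times(0,T)$. A \emph{weak solution} on $[0,T]$ is a weakly continuous map $U=(u,u_t):[0,T]\to\cH$ such that $U(0)=U_0$, $u_t\in L^6(Q)$, and the equation in \eqref{P} holds in distributions.
\end{definition}

For such a solution $f(u),g(u_t)\in L^{6/5}(Q)$, so $u_{tt}\in L^{6/5}(0,T;H^{-1})$. To test equations we use the product rule
\begin{equation}\label{product}
\tfrac{d}{dt}(y,\eta)=(y_t,\eta)+(y,\eta_t)\qquad
\text{if } y,\eta_t\in L^2(Q),\ \ y_t\in L^{6/5}(0,T;H^{-1}),\ \ \eta\in L^6(0,T;H^1_0).
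\end{equation}
It follows by projecting onto the first $n$ eigenfunctions of $A$ and letting $n\to\infty$. In particular, our definition is equivalent to the variational one in \cite{LN}.

\subsection{Main results}
The condition
\begin{equation}\label{extra}
\liminf_{|s|\to\infty}f'(s)/s^4\ge0,
\end{equation}
which holds for instance if $f'$ is bounded below, is assumed only where it is mentioned.

\begin{theorem}[Well-posedness]\label{T1}
For every $U_0\in\cH$, problem \eqref{P} has a unique global weak solution $U(t)=S_tU_0$. It belongs to $C([0,\infty);\cH)$ and satisfies
\begin{equation}\label{EE}
E(U(t))+\int_s^t(g(u_t),u_t)\,d\tau=E(U(s)),\qquad 0\le s\le t.
\end{equation}
For each $T$, the map $U_0\mapsto U$ is locally Lipschitz from $\cH$ to $C([0,T];\cH)$. Under \eqref{extra}, any two solutions starting in a bounded set $B$ satisfy, with $C=C(B)$,
\begin{equation}\label{Lip}
\|U(t)-\tilde U(t)\|_\cH\le Ce^{Ct}\|U(0)-\tilde U(0)\|_\cH,\qquad t\ge0.
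\end{equation}
\end{theorem}

Let $\cN$ be the set of stationary points of $S_t$. Its unstable manifold $\mathrm M^u(\cN)$ is the union of the full trajectories whose distance to $\cN$ tends to zero as $t\to-\infty$.

\begin{theorem}[Global attractor]\label{T2}
The system $(\cH,S_t)$ has a compact global attractor $\fA$, and $\fA=\mathrm M^u(\cN)$. Every full trajectory in $\fA$ satisfies $\dist_\cH(U(t),\cN)\to0$ as $t\to\pm\infty$.
\end{theorem}

\begin{theorem}[Quasi-stability]\label{T3}
Let $g'(0)>0$. There are a bounded, forward invariant, absorbing set $\cB\supset\fA$ and constants $C,\gamma>0$ such that the difference $Z=(z,z_t)=U-\tilde U$ of two solutions starting in $\cB$ satisfies \eqref{Lip} and
\begin{equation}\label{QS}
\|Z(t)\|_\cH^2+\int_0^te^{-\gamma(t-\tau)}\int_\Omega u_t^4z_t^2\,dx\,d\tau
\le Ce^{-\gamma t}\|Z(0)\|_\cH^2+C\sup_{[0,t]}\|z\|^2,\qquad t\ge0.
\end{equation}
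Under \eqref{extra}, such estimates hold on every bounded set.
\end{theorem}

\begin{theorem}[Properties of the attractor]\label{T4}
Let $g'(0)>0$.
\begin{itemize}
\item[\bf(I)] $\fA$ has finite fractal dimension in $\cH$.
\item[\bf(II)] There is $R_*$ such that every full trajectory in $\fA$ satisfies
\[
\|u_{tt}(t)\|^2+\|\nabla u_t(t)\|^2+\|u(t)\|_{H^2}^2\le R_*^2,\qquad t\in\R.
\]
\item[\bf(III)] There is a generalized exponential attractor: a compact forward invariant set $\fA_{\exp}\subset\cH$, of finite fractal dimension in $\cH_{-s}$ for every $0<s\le1$, such that for some $\mu>0$ and every bounded $B\subset\cH$,
\[
\sup_{x\in B}\dist_\cH(S_tx,\fA_{\exp})\le C_Be^{-\mu t},\qquad t\ge0.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Theorems \ref{T2} and \ref{T4} are the main results of \cite{LN}, with the same hypotheses and conclusions. There is one difference in the auxiliary estimates. In \cite{LN} the Lipschitz and quasi-stability estimates are asserted on every bounded set. Their proof uses a lower bound on $f'$, which is inferred from \eqref{diss}. That inference fails, for example for
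\[
f(s)=s^5\bigl(2+\sin(5\log(1+s^2))\bigr).
\]
Whenever $f'$ is bounded below, we recover both estimates on every bounded set, in the form derived in the proofs of \cite{LN}. Without \eqref{extra} we do not claim them on arbitrary bounded sets. Theorems \ref{T2} and \ref{T4} do not need this, and are proved under Assumption \ref{A} alone.
\end{remark}

\subsection{Earlier work and origin of the ideas}
For quintic sources and linear damping, the attractor was constructed by Kalantarov, Savostianov and Zelik \cite{KSZ} by means of Strichartz estimates. With nonlinear damping, Feireisl \cite{Fe} treated subquintic sources, and Khanmamedov \cite{Kh06,Kh10} treated cubic sources with damping up to the fifth power. Apart from \cite{LN}, the closest work is that of Liu, Meng, Han and Zhang \cite{LMHZ}. Assuming \eqref{extra}, they obtain well-posedness, the attractor and its $H^2\times H^1$ regularity for a range of exponents that includes ours. They too pass through strong solutions, and their regularity proof refines the cut-off and decomposition method of \cite{Kh10}.

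Several of our tools are borrowed. Existence by monotonicity and an energy identity goes back to Lions and Strauss \cite{LS}. Uniqueness by integrating the source term by parts in time is due to Bociu and Lasiecka \cite{BL08,BL10}, and the functional $G$ below is the one used in \cite{LMHZ,LN}. Deducing compactness from convergence of energies is the method of Ball \cite{Ball}. Averaging over a long interval against the dissipation integral is the device of \cite{Kh06,CL08}.

Quasi-stability, and its use for dimension, exponential attractors and time regularity, is due to Chueshov and Lasiecka \cite{CL08,CL10}. The covering argument in Section \ref{S:dim} is theirs, in the line of \cite{EMZ,MP}, and is included for completeness. The mixed damping term in Section \ref{S:qs} is handled as in \cite{LMZ}. The splitting of an $L^{3/2}$ potential and the truncated powers are familiar from Brezis and Kato \cite{BK}. Powers of $u$ serve as multipliers for damped waves in \cite{TY,LMHZ}.

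To our knowledge, three things are new for \eqref{P}. The compactness argument of Proposition \ref{P:ac} needs neither the equation for the weak limit nor a lower bound on $f'$ or on $f(s)s-F(s)$. Compactness then takes the place of \eqref{extra}. Finally, regularity is obtained from the velocity estimate of Section \ref{S:reg}.

\section{Proof of Theorem \ref{T1}: Weak Solutions and the Dynamical System}

From now on, constants may depend on a bound for the initial data. Unless stated otherwise, they do not depend on time.

\subsection{Energy equality}

\begin{lemma}\label{L:energy}
Let $Z=(z,z_t):[0,T]\to\cH$ be weakly continuous, with $z_t\in L^6(Q)$ and $q=z_{tt}-\Delta z\in L^{6/5}(Q)$. Then $Z\in C([0,T];\cH)$ and
\[
\|Z(t)\|_\cH^2-\|Z(s)\|_\cH^2=2\int_s^t(q,z_t)\,d\tau,\qquad 0\le s\le t\le T.
\]
\end{lemma}

\begin{proof}
The function $e^{-\eps A}z$ lies in $W^{2,6/5}(0,T;D(A))$ and solves the wave equation with right side $e^{-\eps A}q$, so the identity holds for it. The heat semigroup is a strongly continuous contraction semigroup on $H^1_0$, $L^2$, $L^6$ and $L^{6/5}$. We may therefore let $\eps\to0$. Weak continuity and continuity of the norm give strong continuity.
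\end{proof}

Suppose that $U$ has the regularity of a weak solution and that
\begin{equation}\label{chi}
u_{tt}-\Delta u+\chi+f(u)=h\qquad\text{for some }\chi\in L^{6/5}(Q).
\end{equation}
Since $u\in W^{1,6}(0,T;L^6)$ and $u\mapsto\int_\Omega F(u)$ is $C^1$ on $L^6$, the lemma gives $U\in C([0,T];\cH)$ and
\begin{equation}\label{EEchi}
E(U(t))+\int_s^t(\chi,u_t)\,d\tau=E(U(s)).
\end{equation}
In particular, every weak solution satisfies \eqref{EE}, and hence
\begin{equation}\label{bound}
\|U(t)\|_\cH^2+\int_0^t\|u_t\|_6^6\,d\tau\le C,\qquad
\|U(t)-U(t')\|_{\cH_{-1}}\le C|t-t'|^{1/6}\quad\text{for }|t-t'|\le1.
\end{equation}
The second bound holds because the first one and the equation bound $U_t$ in $L^{6/5}(I;\cH_{-1})$ on intervals $I$ of length at most one.

Let $P_n$ be the projection onto the first $n$ eigenfunctions of $A$. The Galerkin approximations are the solutions, with values in the range of $P_n$, of the ordinary differential equations
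\[
u^n_{tt}-\Delta u^n+P_n\bigl(g(u^n_t)+f(u^n)-h\bigr)=0,\qquad U^n(0)=P_nU_0.
\]
They also satisfy \eqref{EE}. So they are global and, as $P_n$ is a contraction on $H^{-1}$, they satisfy \eqref{bound} uniformly in $n$.

\subsection{Weak limits and existence}
Let $W_n\wto W$ in $\cH$, with first components $w_n$ and $w$. Then $w_n\to w$ in $L^2$. The sequence $f(w_n)$ is bounded in $L^{6/5}$ and converges in measure, so $f(w_n)\wto f(w)$ in $L^{6/5}$. By \eqref{f}, Fatou's lemma applies to $F(w_n)+\frac\nu2w_n^2+C$ and to $f(w_n)w_n+\nu w_n^2+C$. It gives
\begin{equation}\label{Fatou}
\liminf_n\Bigl[E(W_n)-E(W)-\tfrac12\|W_n-W\|_\cH^2\Bigr]\ge0,\qquad
\liminf_n\,(f(w_n),w_n-w)\ge0.
\end{equation}

\begin{lemma}[The energy defect is nonincreasing]\label{L:defect}
Let $U^n$ be weak solutions on $[0,T]$ with bounded initial data, or the Galerkin approximations. Along a subsequence, $U^n(t)\wto U(t)$ in $\cH$ for every $t$, $u^n_t\wto u_t$ in $L^6(Q)$, $g(u^n_t)\wto\chi$ in $L^{6/5}(Q)$, and \eqref{chi} holds. For fixed $s\le t$, the defect $\delta_n=E(U^n)-E(U)$ satisfies
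\begin{equation}\label{defect}
\delta_n(t)+c\int_s^t\|u^n_t-u_t\|_6^6\,d\tau\le\delta_n(s)+o(1),\qquad n\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bound} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];\cH_{-1})$. With \eqref{bound} and weak compactness, this gives the stated limits and the weak continuity of $U$. Testing with eigenfunctions of $A$ and passing to the limit gives \eqref{chi}. By \eqref{EE} and \eqref{EEchi},
\[
\delta_n(s)-\delta_n(t)=\int_s^t\bigl[(g(u^n_t),u^n_t)-(\chi,u_t)\bigr]d\tau
=\int_s^t\bigl(g(u^n_t)-g(u_t),u^n_t-u_t\bigr)d\tau+o(1),
\]
where the second equality uses only the weak convergences. Now apply \eqref{g}.
\end{proof}

For the Galerkin approximations $\delta_n(0)\to0$, while $\liminf\delta_n(T)\ge0$ by \eqref{Fatou}. Thus \eqref{defect} gives $u^n_t\to u_t$ in $L^6(Q)$. Hence $\chi=g(u_t)$, and $U$ is a weak solution on $[0,T]$.

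\subsection{Uniqueness and continuous dependence}\label{S:diff}
Call a convex set $\cO\subset\cH$ \emph{admissible} if there is $K\ge0$ such that
\begin{equation}\label{form}
\int_\Omega f'(y)w^2\,dx\ge-\tfrac14\|\nabla w\|^2-K\|w\|^2\qquad\text{for all }(y,y_1)\in\cO,\ w\in H^1_0.
\end{equation}

\begin{lemma}\label{L:adm}
Every compact subset of $\cH$ lies in an open admissible set. Under \eqref{extra}, every ball is admissible.
\end{lemma}

\begin{proof}
For $\rho>0$, the sets $\cO_k=\{(y,y_1):\|(|y|-k)_+\|_6<\rho\}$, $k\in\mathbb N$, are open and convex, increase with $k$, and cover $\cH$. So one of them contains the given compact set. Since $|f'(y)|\le C(1+k^4)+C(|y|-k)_+^4$, on $\cO_k$ we have
\[
\int_\Omega|f'(y)|w^2\,dx\le C(1+k^4)\|w\|^2+C\rho^4\|\nabla w\|^2.
\]
It suffices to take $C\rho^4\le\frac14$. Under \eqref{extra}, use instead $f'(y)\ge-K_\eps-\eps y^4$ with $\eps$ small.
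\end{proof}

Let two weak solutions $U,\tilde U$ stay in an admissible set during some interval $[0,T]$. Their difference $Z=(z,z_t)$ solves
\begin{equation}\label{z}
z_{tt}-\Delta z+bz_t+az=0,\qquad a=\int_0^1f'(\tilde u+\theta z)\,d\theta,\quad b=\int_0^1g'(\tilde u_t+\theta z_t)\,d\theta\ge0.
\end{equation}
Put $m=\|u_t\|_6+\|\tilde u_t\|_6$. The map $f':L^6\to L^{3/2}$ is $C^1$ by \eqref{growth}. H\"older's inequality and \eqref{bound} give
\begin{equation}\label{coef}
\|a\|_{3/2}\le C,\qquad\|a_t\|_{3/2}\le Cm,\qquad\|b\|_{3/2}\le C(1+m^4),\qquad\int_0^Tm^6\,dt\le C.
\end{equation}
Define
\[
G=\|Z\|_\cH^2+\int_\Omega(a+K)z^2\,dx,\qquad D=\int_\Omega bz_t^2\,dx.
\]
By convexity and \eqref{form}, $\frac34\|Z\|_\cH^2\le G\le C\|Z\|_\cH^2$. By Lemma \ref{L:energy}, $G$ is absolutely continuous and
\begin{equation}\label{G}
G'+2D=\int_\Omega a_tz^2\,dx+2K(z,z_t)\le CmG+2K(z,z_t).
\end{equation}
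Thus $G'\le C(1+m^6)G$. Gronwall's lemma gives \eqref{Lip} on $[0,T]$, with $C$ depending only on $K$ and the bound for the data.

By Lemma \ref{L:adm}, this proves \eqref{Lip} on bounded sets under \eqref{extra}. In general, the ranges of two solutions on $[0,T]$ form a compact set, so the lemma gives uniqueness. Next fix a solution $U$ and an open admissible set $\cO\supset U([0,T])$. This compact curve has positive distance from the complement of $\cO$. Applying \eqref{Lip} up to the first exit time shows that all solutions starting near $U(0)$ remain in $\cO$ on $[0,T]$. Then \eqref{Lip} applies to any two of them, which is the local Lipschitz property. \qed

\section{Proof of Theorem \ref{T2}: Global Attractor}

\subsection{Asymptotic compactness}

\begin{proposition}\label{P:ac}
If $(x_n)$ is bounded in $\cH$ and $t_n\to\infty$, then $(S_{t_n}x_n)$ has a convergent subsequence.
\end{proposition}

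\begin{proof}
Pass to a subsequence with $S_{t_n}x_n\wto W$ and $E(S_{t_n}x_n)-E(W)\to\delta$. By \eqref{Fatou}, $\delta\ge0$, and it suffices to show that $\delta=0$.

Fix $T\ge1$ and apply Lemma \ref{L:defect} to $U^n(t)=S_{t_n-T+t}\,x_n$, $0\le t\le T$. The limit satisfies $U(T)=W$. Both $U^n$ and $U$ obey \eqref{bound} with a constant independent of $n$ and $T$. Put $Z^n=U^n-U$. Since $E$ is Lipschitz on bounded sets, \eqref{defect} gives
\[
\delta=\lim_n\delta_n(T)\le\liminf_n\delta_n(s)\le C\liminf_n\|Z^n(s)\|_\cH\qquad\text{for every }s\in[0,T].
\]
Squaring, integrating and using Fatou's lemma, we get
\begin{equation}\label{avg}
T\delta^2\le C\liminf_n\int_0^T\|Z^n\|_\cH^2\,dt.
\end{equation}

To bound the right side, test the equation for $u^n$ with $z^n=u^n-u$:
\begin{equation}\label{virial}
\int_0^T\bigl(\|Z^n\|_\cH^2+r_n\bigr)dt
=\int_0^T\bigl[(u^n_t+z^n_t,z^n_t)-(g(u^n_t),z^n)\bigr]dt-(u^n_t,z^n)\Big|_0^T,
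\end{equation}
where $r_n=(f(u^n)-h,z^n)+(\nabla u,\nabla z^n)$. The functions $r_n$ are uniformly bounded, and $\liminf r_n(t)\ge0$ for every $t$ by \eqref{Fatou}. Hence $\liminf\int_0^Tr_n\,dt\ge0$.

Let $m_n=\|u^n_t\|_6+\|u_t\|_6$, so that $\int_0^Tm_n^6\,dt\le C$. By \eqref{g}, the bound $\|z^n\|_6\le C$ and H\"older's inequality, the right side of \eqref{virial} is at most
\[
C+C\int_0^T(m_n+m_n^2+m_n^5)\,dt\le CT^{5/6}.
\]
Now \eqref{avg} gives $\delta^2\le CT^{-1/6}$. Since $T$ is arbitrary, $\delta=0$.
\end{proof}

\subsection{Gradient structure}\label{S:grad}
We use one elementary fact \cite[Chapter 3]{La}. For a semigroup of continuous maps with the property in Proposition \ref{P:ac}, the $\omega$-limit set $\omega(B)$ of a nonempty bounded set $B$ is nonempty and compact, attracts $B$, and satisfies $S_t\omega(B)=\omega(B)$. In particular, $\omega(B)$ is a union of full trajectories.

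Along a precompact full trajectory, $E$ is monotone and bounded. It is therefore constant on each of the two limit sets of the trajectory. These sets are invariant, so by \eqref{EE} and \eqref{g} they lie in $\cN$. Thus
\begin{equation}\label{ends}
\dist_\cH(U(t),\cN)\to0\qquad\text{as }t\to\pm\infty.
\end{equation}

A stationary solution satisfies $\|\nabla u\|^2+(f(u),u)=(h,u)$, so $\cN$ is bounded by \eqref{f}. Put $E_*=\sup_\cN E$, and let $\fA$ be the $\omega$-limit set of the bounded set $\{E\le E_*\}$. A full trajectory that approaches $\cN$ as $t\to-\infty$ lies in $\{E\le E_*\}$. Being invariant, it lies in $\fA$. Together with \eqref{ends}, this gives
\[
\omega(B)\subset\mathrm M^u(\cN)\subset\fA\qquad\text{for every bounded }B.
\]
Hence $\fA$ attracts all bounded sets, and the choice $B=\{E\le E_*\}$ shows that $\fA=\mathrm M^u(\cN)$. \qed

\section{Proof of Theorem \ref{T3}: Quasi-stability}\label{S:qs}

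By Lemma \ref{L:adm}, $\fA$ has an open admissible neighborhood $\cO$. The set $B_1=\{E\le E_*+1\}$ is bounded and forward invariant. It is absorbing because it is a neighborhood of $\fA$. For large $t_0$, the set $\cB=S_{t_0}B_1$ has the same three properties and satisfies $\fA\subset\cB\subset\cO$. Solutions starting in $\cB$ thus stay in one admissible set. Under \eqref{extra} the same is true for any bounded set of data. In both cases Section \ref{S:diff} applies on $[0,\infty)$, and it remains to prove \eqref{QS}.

Since $g'(0)>0$, \eqref{growth} gives $\kappa=\inf g'>0$, and so $\kappa\|z_t\|^2\le D$. Testing \eqref{z} with $z$ gives
\[
\frac{d}{dt}(z,z_t)=-G+2\|z_t\|^2+K\|z\|^2-\int_\Omega bzz_t\,dx.
\]
For $0<\eps\le\kappa/8$, Young's inequality and \eqref{coef} give
\begin{gather*}
2K(z,z_t)+2\eps\|z_t\|^2+\eps K\|z\|^2\le\tfrac12D+C\|z\|^2,\\
\eps\Bigl|\int_\Omega bzz_t\,dx\Bigr|\le\tfrac12D+\tfrac12\eps^2\int_\Omega bz^2\,dx\le\tfrac12D+C\eps^2(1+m^4)G.
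\end{gather*}
By \eqref{G}, the functional $\Lambda=G+\eps(z,z_t)$ therefore satisfies
\[
\Lambda'+\eps G+D\le C(\eps^2+m+m^4)G+C\|z\|^2,
\]
with $C$ independent of $\eps$. Fix $\eps$ so small that $C\eps^2\le\eps/4$ and $G/2\le\Lambda\le2G$. Since $C(m+m^4)\le\eps/4+C_\eps m^6$, we obtain, with $\gamma=\eps/4$,
\[
\Lambda'+(\gamma-Cm^6)\Lambda+D\le C\|z\|^2.
\]
As $\int_0^\infty m^6\,dt\le C$, the integrating factor lies between $ce^{\gamma t}$ and $e^{\gamma t}$. Hence
\[
\Lambda(t)+\int_0^te^{-\gamma(t-\tau)}D\,d\tau\le Ce^{-\gamma t}\Lambda(0)+C\sup_{[0,t]}\|z\|^2.
\]
Finally $D\ge c\int_\Omega u_t^4z_t^2\,dx$ by \eqref{g}, and \eqref{QS} follows. \qed

\section{Proof of Theorem \ref{T4}: Properties of the Attractor}

\subsection{Parts (I) and (III): dimension and exponential attractor}\label{S:dim}
Fix $T$ such that $Ce^{-\gamma T}\le\frac18$ in \eqref{QS}. Constants in this subsection may depend on $T$.

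Let $X\subset\cB$ have diameter at most $r>0$, and fix a solution $\tilde U$ starting in $X$. As $U(0)$ ranges over $X$, \eqref{Lip} keeps $(u-\tilde u)/r$ in a ball of $C([0,T];H^1_0)\cap C^1([0,T];L^2)$ that is independent of $X$ and $r$. By the Arzel\`a--Ascoli theorem this ball is precompact in $C([0,T];L^2)$. So $X$ splits into at most $N$ pieces on each of which $C\sup_{[0,T]}\|z\|^2\le r^2/8$, where $N$ is independent of $X$ and $r$. By \eqref{QS}, the image of each piece under $S_T$ has diameter at most $r/2$. By induction,
\begin{equation}\label{cover}
S_{nT}\cB\ \text{ is a union of at most $N^n$ nonempty sets of diameter at most $C2^{-n}$},\qquad n\ge0.
\end{equation}
Since $\fA\subset S_{nT}\cB$, the fractal dimension of $\fA$ is at most $\log_2N$. This proves (I).

Let $X_n$ consist of one point from each set in \eqref{cover}, and put
\[
\fA_{\exp}=\fA\cup\bigcup_{n\ge0}\bigcup_{t\ge0}S_tX_n,\qquad
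\mathcal K_n=\bigcup_{j<n}\ \bigcup_{0\le t\le nT}S_tX_j .
\]
The set $\fA_{\exp}$ is forward invariant. For $t\ge nT$, every point of $S_t\cB\subset S_{nT}\cB$ is within $C2^{-n}$ of $X_n$. As $\cB$ is absorbing, this gives exponential attraction with $\mu=(\log2)/T$.

Each $\mathcal K_n$ is a compact subset of $\fA_{\exp}$, and
\begin{equation}\label{split}
\fA_{\exp}\subset\mathcal K_n\cup S_{nT}\cB\qquad\text{for every }n.
\end{equation}
A sequence in $\fA_{\exp}$ thus either has infinitely many terms in one $\mathcal K_n$ or approaches $\fA$. So $\fA_{\exp}$ is compact.

By \eqref{bound} and interpolation, trajectories in $\cB$ are uniformly H\"older continuous in $\cH_{-s}$ with exponent $s/6$. The set $\mathcal K_n$ consists of at most $nN^n$ arcs of duration $nT$. Cut them into arcs of duration at most $2^{-6n/s}$. By \eqref{cover} and \eqref{split}, for $n\ge1$ the set $\fA_{\exp}$ is then covered by $Cn^2N^n2^{6n/s}$ sets of diameter at most $C2^{-n}$ in $\cH_{-s}$. Its dimension there is at most $\log_2N+6/s$. This proves (III).

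\subsection{Part (II): regularity}\label{S:reg}
Let $U$ be a full trajectory in $\fA$ and put $v=u_t$. All constants below are independent of the trajectory.

\subsubsection*{Step 1: Time derivatives}
Apply \eqref{QS} to $U$ and $\tilde U=U(\cdot+\sigma)$, and let the initial time tend to $-\infty$. Since $\|u(t+\sigma)-u(t)\|\le C|\sigma|$, we get
\[
\|U(t+\sigma)-U(t)\|_\cH^2+\int_{t-1}^t\int_\Omega v(\tau)^4\,|v(\tau+\sigma)-v(\tau)|^2\,dx\,d\tau\le C\sigma^2,\qquad t\in\R.
\]
So $U:\R\to\cH$ is Lipschitz, and its difference quotients converge to $U_t$ in $L^2_{\rm loc}(\R;\cH)$. By Fatou's lemma,
\begin{equation}\label{time}
\|\nabla v(t)\|+\|v_t(t)\|\le C\ \text{ for a.e. }t,\qquad
\sup_{t\in\R}\int_{t-1}^t\int_\Omega v^4v_t^2\,dx\,d\tau\le C.
\end{equation}
Writing $v^4v_t=v^2\cdot v^2v_t$ shows that $g'(v)v_t\in L^2_{\rm loc}(\R;L^{6/5})$. Also $f'(u)v\in L^\infty(\R;L^{6/5})$. The chain rule in $t$, applied for almost every $x$, therefore gives
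\begin{equation}\label{v}
v_{tt}-\Delta v+g'(v)v_t+f'(u)v=0\qquad\text{in }L^2_{\rm loc}(\R;H^{-1}).
\end{equation}

\subsubsection*{Step 2: The velocity is bounded in $L^{10}$}
For $k\in\mathbb N$ define
\[
\phi(s)=s\min(|s|,k)^4,\qquad\psi(s)=s\min(|s|,k)^2,\qquad\Phi(s)=\int_0^sg'(r)\phi(r)\,dr.
\]
The functions $\phi$ and $\psi$ are Lipschitz. Direct computation and \eqref{growth} give
\[
s\phi=\psi^2,\qquad\tfrac12(\psi')^2\le\phi'\le5s^4,\qquad\tfrac{\kappa_0}{10}\phi^2\le\Phi\le\kappa_1(1+s^4)\psi^2.
\]
Hence, for $w$ in a bounded subset of $H^1_0$,
\begin{equation}\label{trunc}
\begin{gathered}
(\nabla w,\nabla\phi(w))\ge\tfrac12\|\nabla\psi(w)\|^2,\qquad\|\psi(w)\|^2\le\|w\|_6^6\le C,\\
c\|\phi(w)\|^2\le\int_\Omega\Phi(w)\,dx\le\kappa_1\|1+w^4\|_{3/2}\|\psi(w)\|_6^2\le C\|\nabla\psi(w)\|^2.
\end{gathered}
\end{equation}
Here and below, $c$ and $C$ do not depend on $k$.

Set $Y=(v_t,\phi(v))+\int_\Omega\Phi(v)\,dx$. By \eqref{time} and \eqref{trunc},
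\begin{equation}\label{Y}
c\|\phi(v)\|^2-C\le Y\le C\|\nabla\psi(v)\|^2+C.
\end{equation}
In particular $Y\in L^\infty(\R)$ for each fixed $k$. By \eqref{product} and \eqref{time}, we may test \eqref{v} with $\phi(v)$. We find that $Y\in W^{1,1}_{\rm loc}(\R)$ and
\[
Y'+(\nabla v,\nabla\phi(v))+\int_\Omega f'(u)\psi(v)^2\,dx=\int_\Omega\phi'(v)v_t^2\,dx.
\]
Since $\fA$ lies in an admissible set, \eqref{form} and \eqref{trunc} show that the second and third terms add up to at least $\frac14\|\nabla\psi(v)\|^2-C$. With \eqref{Y}, this yields
\[
Y'+cY\le C+5\int_\Omega v^4v_t^2\,dx.
\]
Because $Y$ is bounded, we can integrate from $-\infty$. By \eqref{time},
\[
Y(t)\le\int_{-\infty}^te^{-c(t-\tau)}\Bigl(C+5\int_\Omega v^4v_t^2\,dx\Bigr)d\tau\le C.
\]
Now \eqref{Y} gives $\|\phi(v)\|\le C$. Letting $k\to\infty$, we obtain $\|v(t)\|_{10}\le C$ for almost every $t$.

\subsubsection*{Step 3: The elliptic estimate}
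By Steps 1 and 2, for almost every $t$,
\[
-\Delta u+f(u)=q,\qquad q=h-v_t-g(v),\qquad\|q\|\le C.
\]
From $f(0)=0$ and \eqref{diss} we have $f(s)s\ge-Cs^2$, and so $f\phi\ge-C\psi^2$. Testing with $\phi(u)$ and using \eqref{trunc} gives
\[
c\|\phi(u)\|^2\le\tfrac12\|\nabla\psi(u)\|^2\le C+C\|\phi(u)\|.
\]
Thus $\|\phi(u)\|\le C$, and $k\to\infty$ gives $\|u\|_{10}\le C$. Hence $f(u)$ and $\Delta u$ are bounded in $L^2$, and $\|u\|_{H^2}\le C$ by linear elliptic regularity.

Since $U\in C(\R;\cH)$, the bounds on $\|u\|_{H^2}$, $\|\nabla u_t\|$ and $\|u_t\|_{10}$ extend to every $t$ by weak lower semicontinuity. Then $u_{tt}=\Delta u-f(u)-g(u_t)+h$ is bounded and weakly continuous in $L^2$ on all of $\R$. This proves (II). \qed

\end{document}
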